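\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sH}{\mathscr{H}}

\title{A short constructive existence proof\\ for a Calabi--Yau metric on the Fermat quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Douglas, G\'omez-Serrano, Lehmann, Platt and Qi computed a K\"ahler metric on the Fermat quartic and showed, without Yau's theorem, that a Ricci-flat metric lies within an explicit distance of it.
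We deduce their theorem from a subset of their computer-certified inequalities by a short elementary argument.
A gradient bound obtained from the maximum principle replaces the Sobolev constant and the spectral gap, and lets the iteration run in an ordinary H\"older space.
The bound for the $C^0$-distance between the two K\"ahler forms improves from $1.553\cdot10^{-4}$ to $2\cdot10^{-10}$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, each K\"ahler class on a compact Calabi--Yau manifold contains a Ricci-flat metric.
The theorem supplies no formula, so calculations in geometry and physics are usually done with numerical approximations such as those of \cite{HW,Donaldson,HN}.
To justify such a calculation one has to show that the approximation is close to an exact solution.

Two recent papers prove results of this kind.
First, Buttsworth, Hadden, Heyes, Platt and Wiseman \cite{BHHPW} treat the K\"ahler--Einstein metric on the third del Pezzo surface, using Sobolev spaces and a certified eigenvalue bound.
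Second, Douglas, G\'omez-Serrano, Lehmann, Platt and Qi \cite{DGLPQ} treat the Fermat quartic.
They compute a K\"ahler form $\omega$, certify a list of pointwise inequalities for it by computer, and then perturb it to a Ricci-flat form.
Their perturbation argument uses norms that mix H\"older and Sobolev terms.
It rests on an explicit Sobolev inequality, on an eigenvalue estimate from the theory of $\mathrm{RCD}^*$ spaces, on three derivatives of the transition maps of an atlas, and on detailed estimates for the Newtonian potential.

We keep the form $\omega$, the ball charts and the use of a contraction from \cite{DGLPQ}, and remove these four ingredients by:
\begin{enumerate}
\item
Bounding $\sup|\nabla u|$ directly by $\sup|\Delta_g u|$.
On a ball of small radius $R$, the lower order term in the Schauder estimate can be taken to be $R^{-1}\sup|\nabla u|$ rather than $R^{-2}\sup|u|$.
This saves a factor of $R$ in the norm of $\Delta_g^{-1}$, which is enough for a contraction in $C^{0,1/2}$.
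No Sobolev inequality or eigenvalue bound is needed.
\item
Iterating on the function $\Delta_g u$ and estimating second derivatives inside a single chart.
Only scalar functions pass from one chart to another, so transition maps never appear.
\item
Proving the Schauder estimate with the Gaussian kernel, for which Bessel's inequality gives the constants at once.
\end{enumerate}
The tools themselves are known.
The heat flow bound that we use is a form of the reverse Poincar\'e inequality \cite[Section~4.7]{BGL}.
Explicit bounds for $\nabla u$ in terms of $u$ and $\Delta_g u$ appear in \cite{GP} and, under only a lower Ricci bound, in \cite{CTT}.
The semigroup approach to Schauder estimates is classical \cite{Lunardi}, and so is the absorption argument for variable coefficients \cite{GT,Simon}.
We prove the versions we need, with their constants.

Write
\[
M=\{X_0^4+X_1^4+X_2^4+X_3^4=0\}\subset\mathbb{CP}^3,
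\]
and let $G$ be the group generated by permuting the coordinates and multiplying them by fourth roots of unity.
We prove:

\begin{theorem}
\label{thm:main}
Let $\omega$ be the K\"ahler form on $M$ computed in \cite{DGLPQ}, or any other form with the properties \ref{C1}--\ref{C3} of Section~\ref{sec:certified}, and let $g$ be its metric.
Then $\omega+\ddb u$ is a Ricci-flat K\"ahler form for some $G$-invariant $u\in C^\infty(M)$ of mean zero with
\[
\norm{u}_{\sX}\leq5\cdot10^{-5},
\qquad
\norm{\ddb u}_{C^0(M,g)}\leq2\cdot10^{-10}.
\]
\end{theorem}

The norm $\norm{\cdot}_{\sX}$ is that of \cite{DGLPQ} with the same parameters, and is written out in \eqref{eq:X}.
Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{DGLPQ}, where the two bounds are $1.551\cdot10^{-4}$ and $1.553\cdot10^{-4}$.

The form $\omega$ is defined by thousands of stored coefficients, and \ref{C1}--\ref{C3} record the outcome of evaluating it by verified computation.
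We take this outcome from \cite{DGLPQ}; we have neither repeated nor shortened those computations.
Everything from there on is proved below, apart from textbook facts whose constants play no role.
Yau's theorem is not used.

Here is the plan of the article.
\begin{itemize}
\item
In Section~\ref{sec:approx} we fix notation and list the numerical data.
\item
In Section~\ref{sec:geometry} we bound the metric in ball charts, the distance to one $G$-orbit, and the gradient of an invariant function.
\item
In Section~\ref{sec:perturbation} we solve the Monge--Amp\`ere equation.
The Euclidean Schauder estimate used there is proved in Appendix~\ref{sec:schauder}.
\end{itemize}

\section{The approximate Calabi--Yau metric}
\label{sec:approx}

\subsection{Conventions and atlas}

The norm of a tensor is the square root of the sum of the squares of its components in an orthonormal frame.
For a $2$-form we divide this by $\sqrt2$, so that $|\gamma\wedge\gamma'|\leq|\gamma||\gamma'|$ when the volume form has norm one.
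The symbols $D$ and $\Delta$ refer to Euclidean coordinates, and $\nabla$ and $\Delta_g=\operatorname{div}\nabla$ refer to $g$.
We write $B_r(x)$ for the closed ball in $\RR^4=\CC^2$, and $B_r=B_r(0)$.
For a tensor field $T$ on a ball $B$ we put
\[
[T]_B=\sup_{x\neq y\in B}\frac{|T(x)-T(y)|}{|x-y|^{1/2}},
\qquad
\norm{T}_B=\sup_B|T|+[T]_B.
\]
The norm $\norm{\cdot}_B$ is submultiplicative.

We use the atlas of \cite[Section~3.1]{DGLPQ}.
Let $\{i,j,k,l\}=\{0,1,2,3\}$, let $\vartheta$ be a multiple of $45^\circ$, and normalise $X_i=1$.
The inequalities
\begin{equation}
\label{eq:atlas}
0.99\max_{m\neq i}|X_m|<1,
\qquad
|X_j|>0.98\max\{|X_k|,|X_l|\},
\qquad
|\arg X_j-\vartheta|<40^\circ
\end{equation}
define an open set $U\subset M$, on which $\psi=(X_k,X_l)$ is a holomorphic chart.
Let $g_\psi$ be the real $4\times4$ matrix of $g$ in this chart.
To each $p\in M$ one assigns a chart for which
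\begin{equation}
\label{eq:assigned}
1\geq|X_j|\geq\max\{|X_k|,|X_l|\},
\qquad
|\arg X_j-\vartheta|\leq22.5^\circ
\qquad\text{at }p.
\end{equation}
Our arguments apply to every such assignment.

\subsection{Certified bounds}
\label{sec:certified}

The form of \cite[Section~2.1]{DGLPQ} is a constant multiple of
\[
\ddb\Bigl(\log p_0+\sum_{L=13}^{24}N_L\,p_0^{-L/16}\Bigr),
\]
where $p_0$ and $N_L$ are stored $G$-invariant Hermitian forms of bidegrees $(16,16)$ and $(L,L)$.
Put $\mu_\omega=\omega^2/2$.
Let $\hat\mu$ be the multiple of $\Omega\wedge\bar\Omega$ with total volume one, where $\Omega$ is a holomorphic volume form on $M$.
The \emph{residual} is $f=1-\hat\mu/\mu_\omega$.
We use the following facts about $\omega$ and no others.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item
\label{C1}
$\omega$ is a smooth $G$-invariant K\"ahler form of volume one, with $|f|\leq5\cdot10^{-20}$ and $|\nabla f|\leq3.37\cdot10^{-16}$ on $M$.
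\item
\label{C2}
In each chart \eqref{eq:atlas} we have $0.0161\,I\leq g_\psi\leq0.6405\,I$, and the covariant $3$-tensor $Dg_\psi$ has norm at most $60$ with respect to $g$.
\item
\label{C3}
$\Ric_g\geq-\kappa g$ with $\kappa=10^{-3}$.
\end{enumerate}

These are certified in Sections~2.2, 3.1 and~3.3 of \cite{DGLPQ}, respectively; the last one is certified even with $\kappa=1.4\cdot10^{-12}$.
The computer-assisted bounds of that paper for the transition maps and for the comparison with the Fubini--Study metric are not needed.

\begin{remark}
No proof can avoid certifying the residual.
Indeed, the conclusion of \cite[Theorem~1.1]{DGLPQ}, inserted into \eqref{eq:MA} below, already implies $\norm{f}_{L^2(M)}<10^{-16}$.
\end{remark}

\section{Bounding the geometry}
\label{sec:geometry}

\subsection{Bounds in ball charts}

Fix $R=7.85\cdot10^{-6}$.
For $p\in M$ with assigned chart $(U,\psi)$, let $Q_p$ be the positive square root of $g_\psi$ at $p$.
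It is complex linear because $g$ is Hermitian.
For a function $u$ on $M$, set
\[
\sigma_p(x)=\psi^{-1}\bigl(\psi(p)+RQ_p^{-1}x\bigr),
\qquad
g_p=R^{-2}\sigma_p^*g,
\qquad
u_p=R^{-2}\,u\circ\sigma_p.
\]
So $\sigma_p$ is the inverse of the ball chart of \cite[Section~4.2]{DGLPQ}, rescaled so that radius $R$ becomes radius $1$.
It is holomorphic, and $g_p(0)=I$.

\begin{lemma}
\label{lem:charts}
The map $\sigma_p$ is defined on $B_6$.
On this ball, $|Dg_p|$ and $|D(g_p^{-1})|$ are at most $5\cdot10^{-4}$, and the eigenvalues of $g_p$ and $g_p^{-1}$ are at most $1.01$.
\end{lemma}

\begin{proof}
For $x\in B_6$ we have $|RQ_p^{-1}x|\leq6R/\sqrt{0.0161}<10^{-3}$.
So we have to lift to $U$ every segment of length at most $10^{-3}$ that starts at $\psi(p)$.
On $U$, the relation $X_j^3\,dX_j=-X_k^3\,dX_k-X_l^3\,dX_l$ gives $|dX_j|\leq2|d\psi|$.
Hence, as long as the lift exists, each affine coordinate stays within $0.002$ of its value at $p$.
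The points of $M$ with this property form a compact subset of $U$.
Indeed, \eqref{eq:assigned} gives $|X_j|\geq3^{-1/4}>3/4$ at $p$, and so \eqref{eq:atlas} persists because $0.99\cdot1.002<1$, because $0.02\cdot\frac34>2\cdot0.002$, and because $\arg X_j$ changes by less than $1^\circ$.
Therefore the whole segment lifts.

The coordinate change from $\psi$ to $x$ is affine, so by \ref{C2} the $g_p$-norm of $Dg_p$ is at most $60R$.
The same holds for $D(g_p^{-1})=-g_p^{-1}(Dg_p)g_p^{-1}$, which up to sign is this tensor with two indices raised.
Wherever the eigenvalues of $g_p^{\pm1}$ are at most $1.01$, both Euclidean norms are therefore at most $1.01^{3/2}\cdot60R<5\cdot10^{-4}$.
If on some ray from $0$ an eigenvalue reached $1.01$ for the first time within $B_6$, integration along the ray would bound it by $1.003$.
So this does not happen.
\end{proof}

\subsection{Distance bound}

The path in the next proof is taken from \cite[Section~3.2]{DGLPQ}.
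A rough estimate of its length is enough for us.

\begin{lemma}
\label{lem:distance}
Every point of $(M,g)$ is within distance $2$ of the $G$-orbit of $e=[1:e^{\pi i/4}:0:0]$.
\end{lemma}

\begin{proof}
After a permutation, the point is $[1:X_1:X_2:X_3]$ with all $|X_m|\leq1$ and $\operatorname{Re}X_1^4\leq-1/3$.
For $0\leq t\leq1$ define a continuous path $[1:Y_1:Y_2:Y_3]$ in $M$, starting at this point, by
\[
Y_1^4=(1-t)X_1^4-t,
\qquad
(Y_2,Y_3)=(1-t)^{1/4}(X_2,X_3).
\]
It ends in the orbit of $e$.
Since $\operatorname{Re}Y_1^4\leq-1/3$ and $|1+X_1^4|\leq\sqrt2$, we have
\[
|Y_1'|=\frac{|1+X_1^4|}{4|Y_1|^3}\leq\frac{\sqrt2\cdot3^{3/4}}{4}<1.
\]
So the Euclidean length of the path in $\CC^3$ is at most $1+\sqrt2$.
All $|Y_m|$ remain at most $1$, so each point of the path lies in a chart \eqref{eq:atlas} whose coordinates are two of the three $Y_m$.
By \ref{C2}, the $g$-length is at most $\sqrt{0.6405}\,(1+\sqrt2)<2$.
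\end{proof}

\subsection{Gradient bound}

The following is the only global estimate in the existence proof.

\begin{proposition}
\label{prop:gradient}
If $u\in C^2(M)$ is $G$-invariant and has mean zero, then
\[
\sup_M|\nabla u|\leq9\sup_M|\Delta_gu|,
\qquad
\sup_M|u|\leq36\sup_M|\Delta_gu|.
\]
\end{proposition}

\begin{proof}
Let $P_t=e^{t\Delta_g/2}$, and let $w=P_t\varphi$ for a smooth function $\varphi$.
Bochner's formula and \ref{C3} give
\[
(\partial_t-\tfrac12\Delta_g)|\nabla w|^2\leq\kappa|\nabla w|^2,
\qquad
(\partial_t-\tfrac12\Delta_g)w^2=-|\nabla w|^2.
\]
Hence $te^{-\kappa t}|\nabla w|^2+w^2$ is a subsolution of the heat equation, and the maximum principle yields
\[
|\nabla P_t\varphi|\leq e^{\kappa t/2}\,t^{-1/2}\sup|\varphi|\leq1.01\,t^{-1/2}\sup|\varphi|
\qquad\text{for }0<t\leq16.
\]
By approximation this holds for all continuous $\varphi$.

Put $A=\sup|\nabla u|$.
Lemma~\ref{lem:distance} and invariance give $|u-u(e)|\leq2A$.
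Taking the gradient of
\[
u-u(e)=P_{16}\bigl(u-u(e)\bigr)-\frac12\int_0^{16}P_t\Delta_gu\,dt,
\]
we obtain $A\leq1.01\,(A/2+4\sup|\Delta_gu|)$, which implies the first bound.
The function $u$ vanishes somewhere and its oscillation is at most $4A$, which gives the second.
\end{proof}

\section{Solving the complex Monge--Amp\`ere equation}
\label{sec:perturbation}

A K\"ahler form $\omega+\ddb u$ is Ricci-flat if its volume form is $\hat\mu$.
Since $\omega\wedge\ddb u=\frac12(\Delta_gu)\mu_\omega$, this condition reads
\begin{equation}
\label{eq:MA}
\Delta_gu=-2f-q(u,u),
\qquad\text{where}\qquad
q(u,v)=\frac{\ddb u\wedge\ddb v}{\mu_\omega}.
\end{equation}
We will solve it for the unknown $h=\Delta_gu$.
Two qualitative results from elliptic theory are used:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item
\label{E1}
On a closed connected Riemannian manifold, each $h\in C^{0,1/2}$ of mean zero is the Laplacian of a unique function $\Delta_g^{-1}h\in C^{2,1/2}$ of mean zero \cite[Theorem~4.7]{Aubin}.
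\item
\label{E2}
If $F$ is smooth, and $u\in C^{2,1/2}$ is a solution of $F(x,D^2u)=0$ at which the equation is elliptic, then $u$ is smooth \cite[Lemma~17.16]{GT}.
\end{enumerate}

\subsection{Norms and residual bound}

Let $\sH$ be the Banach space of $G$-invariant functions $h\in C^{0,1/2}(M)$ with $\int_Mh\,\mu_\omega=0$, with the norm
\[
\norm{h}_{\sH}=\sup_{p\in M}\norm{h\circ\sigma_p}_{B_1}.
\]
The iteration takes place in this space.
The norm in Theorem~\ref{thm:main} is needed only at the very end.
With the parameters chosen in \cite[Section~4.6]{DGLPQ}, and in our rescaled charts, it is
\begin{equation}
\label{eq:X}
\begin{split}
\norm{u}_{\sX}
={}&\sup_{p\in M}\Bigl(\sup_{B_1}|u_p|+\sup_{B_1}|Du_p|+\norm{D^2u_p}_{B_1}\Bigr)\\
&+44R^{-13/6}\bigl(\norm{u}_{L^2(M)}+\norm{\nabla u}_{L^2(M)}+\norm{\nabla^2u}_{L^2(M)}\bigr).
\end{split}
\end{equation}

The forms $\mu_\omega$ and $\hat\mu$ are $G$-invariant and have the same integral, so $f\in\sH$.
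Lemma~\ref{lem:charts} gives $|D(f\circ\sigma_p)|\leq1.01R\sup|\nabla f|$, and $B_1$ has diameter $2$.
So by \ref{C1},
\begin{equation}
\label{eq:residual}
\norm{f}_{\sH}\leq5\cdot10^{-20}+\sqrt2\cdot1.01R\cdot3.37\cdot10^{-16}\leq5.4\cdot10^{-20}.
\end{equation}

\subsection{Estimate of the inverse Laplacian}

\begin{proposition}
\label{prop:inverse}
Let $h\in\sH$ and $u=\Delta_g^{-1}h$.
Then for all $p\in M$,
\[
\norm{D^2u_p}_{B_1}\leq C\norm{h}_{\sH},
\qquad\text{where }C=1.4\cdot10^9.
\]
\end{proposition}

\begin{proof}
By uniqueness $u$ is $G$-invariant.
Lemma~\ref{lem:charts} and Proposition~\ref{prop:gradient} give
\begin{equation}
\label{eq:Dup}
\sup_{B_6}|Du_p|\leq1.01\cdot9R^{-1}\norm{h}_{\sH}\leq1.16\cdot10^6\,\norm{h}_{\sH}.
\end{equation}

Next we show that $\norm{h\circ\sigma_p}_{B_6}\leq4\norm{h}_{\sH}$.
Let $x,y\in B_6$ be distinct.
If $|x-y|\geq1/2$, the H\"older quotient of $h\circ\sigma_p$ at $x,y$ is at most $2\sqrt2\sup|h|$.
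Otherwise, $\sigma_p$ maps the segment from $x$ to $y$ to a curve of $g$-length at most $1.01R|x-y|$ that starts at $p'=\sigma_p(x)$.
By Lemma~\ref{lem:charts} for $p'$, this curve cannot leave $\sigma_{p'}(B_1)$, and it ends at a point $\sigma_{p'}(y')$ with $|y'|\leq1.01^2|x-y|$.
The H\"older quotient is then at most $1.01\norm{h}_{\sH}$.
As $1+2\sqrt2<4$, the claim follows.

Holomorphic coordinates on a K\"ahler manifold are harmonic, so $g_p^{ij}\partial_i\partial_ju_p=h\circ\sigma_p$.
By Lemma~\ref{lem:charts}, the Schauder estimate of Proposition~\ref{prop:schauder} applies to this equation.
It gives
\[
\norm{D^2u_p}_{B_1}\leq\bigl(38\cdot4+1200\cdot1.16\cdot10^6\bigr)\norm{h}_{\sH}\leq C\norm{h}_{\sH}.
\qedhere
\]
\end{proof}

\subsection{Estimate of the quadratic term}

For a function $v$ on $\CC^2$, the symmetric tensor associated with $\ddb v$ is the $J$-invariant part of $D^2v$, where $J$ is the complex structure.
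Taking this part is an orthogonal projection, so
\begin{equation}
\label{eq:ddbar}
|\ddb v|\leq|D^2v|/\sqrt2.
\end{equation}

\begin{lemma}
\label{lem:quadratic}
Let $h,k\in\sH$, and put $u=\Delta_g^{-1}h$ and $v=\Delta_g^{-1}k$.
Then $q(u,v)\in\sH$ and
\[
\norm{q(u,v)}_{\sH}\leq C^2\norm{h}_{\sH}\norm{k}_{\sH}.
\]
\end{lemma}

\begin{proof}
The function $q(u,v)$ is $G$-invariant.
It has mean zero by Stokes' theorem, applied to smooth functions that approximate $u$ and $v$ in $C^2$.
In a ball chart,
\[
q(u,v)\circ\sigma_p=(\det g_p)^{-1/2}\,\frac{\ddb u_p\wedge\ddb v_p}{d^4x}.
\]
The first factor equals $1$ at the origin, and Lemma~\ref{lem:charts} gives $|D\log\det g_p|\leq|g_p^{-1}||Dg_p|\leq0.002$.
So its norm $\norm{\cdot}_{B_1}$ is less than $2$.
The second factor is a bilinear form with constant coefficients in $D^2u_p$ and $D^2v_p$, of norm at most $1/2$ by \eqref{eq:ddbar}.
Hence $\norm{q(u,v)\circ\sigma_p}_{B_1}\leq\norm{D^2u_p}_{B_1}\norm{D^2v_p}_{B_1}$, and Proposition~\ref{prop:inverse} finishes the proof.
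\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Existence.}
Define $T:\sH\to\sH$ by
\[
T(h)=-2f-q(\Delta_g^{-1}h,\Delta_g^{-1}h).
\]
Put $\delta=2\cdot10^{-19}$, so that $C^2\delta<0.4$.
Let $\norm{h}_{\sH},\norm{k}_{\sH}\leq\delta$.
Since $q$ is symmetric and bilinear, \eqref{eq:residual} and Lemma~\ref{lem:quadratic} give
\begin{align*}
\norm{T(h)}_{\sH}&\leq1.08\cdot10^{-19}+0.4\,\delta<\delta,\\
\norm{T(h)-T(k)}_{\sH}&\leq C^2\norm{h+k}_{\sH}\norm{h-k}_{\sH}\leq0.8\,\norm{h-k}_{\sH}.
\end{align*}
So the iterates $T^n(0)$ converge to a fixed point $h$ with $\norm{h}_{\sH}\leq\delta$.
The function $u=\Delta_g^{-1}h$ is $G$-invariant, has mean zero, and solves \eqref{eq:MA}.

\textbf{The $C^0$-bound.}
By Proposition~\ref{prop:inverse}, $\norm{D^2u_p}_{B_1}\leq C\delta=2.8\cdot10^{-10}$ for all $p$.
Since $g_p(0)=I$, \eqref{eq:ddbar} gives
\[
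|\ddb u|_g(p)=|\ddb u_p|(0)\leq2.8\cdot10^{-10}/\sqrt2<2\cdot10^{-10}.
\]
In particular $\omega+\ddb u$ is positive.
Thus \eqref{eq:MA} is elliptic at $u$, and $u$ is smooth by \ref{E2}.
So $\omega+\ddb u$ is a Ricci-flat K\"ahler form.

\textbf{The $\sX$-bound.}
Proposition~\ref{prop:gradient} gives $|u|\leq36\delta$ and $|\nabla u|\leq9\delta$.
The volume of $M$ is one, so the integrated Bochner formula gives
\[
\norm{\nabla^2u}_{L^2(M)}^2\leq\norm{h}_{L^2(M)}^2+\kappa\norm{\nabla u}_{L^2(M)}^2\leq(2\delta)^2.
\]
We have $R^{-2}<1.63\cdot10^{10}$ and $R^{-1/6}<7.1$, and hence $44R^{-13/6}<5.1\cdot10^{12}$.
Inserting these bounds and \eqref{eq:Dup} into \eqref{eq:X}, we get
\[
\norm{u}_{\sX}
\leq\bigl(36\cdot1.63\cdot10^{10}+1.16\cdot10^6+1.4\cdot10^9+5.1\cdot10^{12}\,(36+9+2)\bigr)\,\delta
<5\cdot10^{-5}.
\qedhere
\]
\end{proof}

We end by explaining why one H\"older norm suffices.
The contraction needs a residual smaller than a multiple of $C^{-2}$.
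In \cite[Section~4.6]{DGLPQ}, plain H\"older norms are set aside because an estimate through $\sup|u|$ makes $C$ of order $R^{-2}$, and the residual would then have to lie below $R^4\approx4\cdot10^{-21}$.
The estimate through $\sup|\nabla u|$ makes $C$ of order $R^{-1}$.
The threshold becomes $R^2\approx6\cdot10^{-11}$, which leaves nine orders of magnitude for numerical constants.
We have spent nearly all of this margin on keeping the proofs short.

\appendix

\section{Analysis on \texorpdfstring{$\RR^4$}{R4}}
\label{sec:schauder}

\subsection{Schauder estimate for the flat Laplacian}

In this appendix $P_t=e^{t\Delta/2}$ is the Euclidean heat semigroup.
Thus $P_tF(x)=\EE\,F(x+\sqrt tZ)$, where $Z$ is a standard Gaussian vector in $\RR^4$.
For bounded continuous $F$, any constant $c$ and any $k\geq1$,
\begin{equation}
\label{eq:bessel}
t^k\,|D^kP_tF(x)|^2\leq k!\;\EE\,|F(x+\sqrt tZ)-c|^2.
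\end{equation}
To see this, differentiate the kernel.
For a multi-index $\beta$ with $|\beta|=k$, this gives
\[
t^{k/2}\partial^\beta P_tF(x)=\EE\bigl[(F(x+\sqrt tZ)-c)\,H_\beta(Z)\bigr],
\]
where the Hermite polynomials $H_\beta$ are orthogonal with $\EE\,H_\beta(Z)^2=\beta!$.
Since $|D^k\varphi|^2=\sum_{|\beta|=k}\frac{k!}{\beta!}|\partial^\beta\varphi|^2$, the estimate \eqref{eq:bessel} is Bessel's inequality.

\begin{lemma}
\label{lem:flat}
Every $v\in C^{2,1/2}(B_3)$ satisfies
\[
\norm{D^2v}_{B_1}\leq19\,\norm{\Delta v}_{B_3}+600\sup_{B_3}|Dv|.
\]
\end{lemma}

\begin{proof}
Put $A=\sup_{B_3}|Dv|$.
We may assume $v(0)=0$, so that $|v|\leq3A$.
Let $\chi$ be $1$ on $B_2$, zero outside $B_3$, and $\theta(|z|-2)$ in between, where $\theta(s)=1-10s^3+15s^4-6s^5$.
Then $\chi$ is of class $C^2$.
On $[0,1]$ we have $|\theta'|\leq2$ and $|\theta''|\leq6$, so $|D\chi|\leq2$ and $|\Delta\chi|\leq9$.
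Set $w=\chi v$ and $F=\Delta w$.
Then $|Dw|\leq7A$ and $|F-\chi\Delta v|\leq31A$.

For $x\in B_1$ and $z\in\RR^4$, write
\[
F(z)-F(x)=\chi(z)\bigl(\Delta v(z)-\Delta v(x)\bigr)-\bigl(1-\chi(z)\bigr)\Delta v(x)+(F-\chi\Delta v)(z).
\]
The last two terms vanish unless $|z-x|\geq1$.
Hence
\[
|F(z)-F(x)|\leq N|z-x|^{1/2},
\qquad\text{where }N=\norm{\Delta v}_{B_3}+31A.
\]
We apply \eqref{eq:bessel} with $c=F(x)$ and use $\EE|Z|\leq2$.
This gives, on $B_1$,
\[
|D^2P_tF|\leq2N\,t^{-3/4},
\qquad
|D^3P_tF|\leq\sqrt{12}\,N\,t^{-5/4}.
\]
Applying \eqref{eq:bessel} with $k=1$ and $c=0$ to the components of $Dw$ and summing gives $|D^2P_tw|\leq7A\,t^{-1/2}$.

For every $\tau>0$ we have, on $B_1$,
\[
D^2v=D^2w=D^2P_\tau w-\frac12\int_0^\tau D^2P_tF\,dt.
\]
Taking $\tau=1$ gives $|D^2v|\leq7A+4N$.
Now let $\tau\to\infty$.
For $x,y\in B_1$ at distance $d>0$, we split the integral at $t=d^2$ and find
\[
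|D^2v(x)-D^2v(y)|
\leq\frac12\int_0^{d^2}4N\,t^{-3/4}\,dt+\frac d2\int_{d^2}^\infty\sqrt{12}\,N\,t^{-5/4}\,dt
=(8+2\sqrt{12})\,N\,d^{1/2}.
\]
Since $8+2\sqrt{12}<15$, we conclude that $\norm{D^2v}_{B_1}\leq19N+7A=19\norm{\Delta v}_{B_3}+596A$.
\end{proof}

\subsection{Schauder estimate for variable coefficients}

\begin{proposition}
\label{prop:schauder}
Let $a=(a^{ij})$ be a $C^1$ matrix function on $B_6$ with $a(0)=I$ and $|Da|\leq5\cdot10^{-4}$.
If $v\in C^{2,1/2}(B_6)$ and $h=a^{ij}\partial_i\partial_jv$, then
\[
\norm{D^2v}_{B_1}\leq38\,\norm{h}_{B_6}+1200\sup_{B_6}|Dv|.
\]
\end{proposition}

\begin{proof}
Put $A=\sup_{B_6}|Dv|$, and write $\norm{T}_{s;B}=\sup_B|T|+s^{1/2}[T]_B$.
These norms are again submultiplicative.
Call a pair $(x,s)$ \emph{admissible} if $B_{6s}(x)\subset B_6$; this forces $s\leq1$.
Define the finite number
\[
\Theta=\sup\bigl\{s\,\norm{D^2v}_{s;B_s(x)}:(x,s)\text{ admissible}\bigr\}.
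\]

Fix an admissible pair $(x,s)$ and let $B=B_{3s}(x)$.
For every $z\in B$ the pair $(z,s/2)$ is admissible, so $s|D^2v|\leq2\Theta$ on $B$.
For two points of $B$ at distance at least $s$, the H\"older quotient of $D^2v$ is therefore at most $4\Theta s^{-3/2}$.
Two points at distance less than $s$ lie in $B_{s/2}(z)$, where $z$ is their midpoint, so their H\"older quotient is at most $2\sqrt2\,\Theta s^{-3/2}$.
Together these bounds give
\[
s\,\norm{D^2v}_{s;B}\leq6\Theta.
\]
The assumptions on $a$ give $\norm{I-a}_{s;B}\leq5\cdot10^{-4}\,(6+\sqrt6)<0.0043$.

We now apply Lemma~\ref{lem:flat} to $z\mapsto s^{-1}v(x+sz)$, and use $\Delta v=h+(\delta^{ij}-a^{ij})\partial_i\partial_jv$:
\begin{align*}
s\,\norm{D^2v}_{s;B_s(x)}
&\leq19\,s\,\norm{\Delta v}_{s;B}+600A\\
&\leq19\,\norm{h}_{B_6}+19\cdot0.0043\cdot6\,\Theta+600A.
\end{align*}
The coefficient of $\Theta$ is less than $1/2$.
Taking the supremum over admissible pairs gives $\Theta\leq38\norm{h}_{B_6}+1200A$.
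The pair $(0,1)$ is admissible, so $\norm{D^2v}_{B_1}\leq\Theta$.
\end{proof}

\section{AI statement}

This article was written by a language model.
No programs were run for it, and all constants derived from \ref{C1}--\ref{C3} can be checked by hand.

\begin{thebibliography}{99}

\bibitem{Aubin}
T.~Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, 1998.

\bibitem{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren der mathematischen Wissenschaften, vol.~348, Springer, 2014.

\bibitem{BHHPW}
T.~Buttsworth, W.~Hadden, E.~Heyes, D.~Platt, and T.~Wiseman, \emph{The K\"ahler-Einstein metric on the third Del Pezzo surface}, arXiv:2609.32655, 2026.

\bibitem{CTT}
L.-J.~Cheng, A.~Thalmaier, and J.~Thompson, \emph{Quantitative $C^1$-estimates by Bismut formulae}, arXiv:1707.07121, 2017.

\bibitem{Donaldson}
S.~K.~Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. \textbf{5} (2009), 571--618.

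\bibitem{DGLPQ}
M.~R.~Douglas, J.~G\'omez-Serrano, F.~Lehmann, D.~Platt, and Y.~Qi, \emph{A constructive computer-assisted existence proof for a Calabi--Yau metric}, arXiv:2611.16908, 2026.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{GP}
B.~G\"uneysu and S.~Pigola, \emph{Quantitative $C^1$-estimates on manifolds}, arXiv:1605.06922, 2016.

\bibitem{HN}
M.~Headrick and A.~Nassar, \emph{Energy functionals for Calabi--Yau metrics}, Adv. Theor. Math. Phys. \textbf{17} (2013), 867--902.

\bibitem{HW}
M.~Headrick and T.~Wiseman, \emph{Numerical Ricci-flat metrics on K3}, Classical Quantum Gravity \textbf{22} (2005), 4931--4960.

\bibitem{Lunardi}
A.~Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{Simon}
L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

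\bibitem{Yau}
S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
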